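\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{dfns}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}

\begin{document}

\title[A spatial proof of gauge invariant uniqueness]{A spatial proof of the
gauge invariant uniqueness theorem for higher rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short Hilbert space proof of the gauge--invariant uniqueness theorem
of Kumjian and Pask. A representation in which no vertex projection vanishes is
linked to a faithful one by explicit isometries indexed by ${\bf N}^k$, and the
theorem then follows from Parseval's identity. Neither the fixed point algebra
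nor the conditional expectation onto it is used. The same isometries yield the
uniqueness theorem for aperiodic higher rank graphs.
\end{abstract}

\maketitle
\tableofcontents

\noindent
The purpose of this paper is to simplify the proof of the central result of
Kumjian and Pask's paper on higher rank graphs, the gauge--invariant uniqueness
theorem \cite[Theorem 3.4]{kp}. It says that a homomorphism out of the
$C^*$--algebra of a $k$-graph which respects the gauge action is injective as
soon as it kills no vertex projection. Theorems of this kind go back to an Huef
and Raeburn \cite{ahr}; see \cite{bprs} for directed graphs and
\cite{rsy1,rsy2} for more general $k$-graphs.

The proof in \cite{kp} has four stages. Products $s_\lambda^* s_\mu$ are
expanded to show that the elements $s_\lambda s_\mu^*$ span a dense subalgebra.
Those with $d(\lambda)=d(\mu)$ are organised into a directed system of direct
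sums of algebras of compact operators. The limit is identified with the fixed
point algebra of the gauge action, which is the range of a faithful conditional
expectation. Finally, injectivity is carried from the members of the system to
the limit, using Bratteli's description of its ideals, and from there to the
whole algebra. The later proofs known to us, including those of
\cite{rsy1,rsy2} and Kakariadis's short proof for $C^*$--correspondences
\cite{k1}, also proceed by analysing the fixed point algebra.

None of these stages occurs here. Let $C^*(\Lambda)$ act on $H$, and let
$t_\lambda$ be the image of $s_\lambda$ in a representation on $K$. Choose a
unit vector $\xi_v$ in the range of each $t_v$. For every $n \in {\bf N}^k$ the
rule
\[
W_n ( s_\lambda h ) = t_\lambda \xi_{s(\lambda)} \otimes h
\qquad ( d(\lambda) = n,\ h \in s_{s(\lambda)} H )
\]
defines an isometry from $H$ into $K \otimes H$. These isometries intertwine
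the two families of generators, and their adjoints, up to a shift in $n$. If
$W_n$ is applied to the $n$-th Fourier coefficient of a function on
${\bf T}^k$, the shift becomes the gauge action, and the required norm
inequality can be read off. The only analysis involved is Parseval's identity
and the formula for the norm of a multiplication operator.

The ingredients have precedents. For two Cuntz families on one space, the
unitaries $\sum_{|\lambda|=n} t_\lambda s_\lambda^*$ are familiar from Cuntz's
description of the endomorphisms of the Cuntz algebras \cite{c}. The $W_n$ are
modelled on the homogeneous components of Popescu's Poisson kernel \cite{p},
which Skalski and Zacharias extended to $k$-graphs \cite{sz}; here the Fock
representation is replaced by the representation under study. They are also
close to the isometry in the version of Fell's absorption principle in
\cite[Proposition 5.14]{k2}. Moving a test vector far out along the grading is
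a familiar device in computations of $C^*$--envelopes (cf.~\cite{kk}). Lastly,
de Schreye and Van Daele \cite{dv} gave an approach to the Cuntz algebras which
involves the bilateral shift. We have not been able to consult that paper, and
we claim no priority for the method in the case of the Cuntz algebras.

The paper is arranged as follows. The first section contains the definitions
and their immediate consequences. In the second we recall the infinite path
space and the usual proof that the vertex projections are nonzero, which is the
easy half of the theorem. The third section contains the new argument (Lemma
\ref{isometries} and Theorem \ref{giut}); it uses no result of \cite{kp}. The
identification of $C^*(\Lambda)$ with the $C^*$--algebra of the path groupoid
follows as a corollary. In the fourth section a more careful choice of the
$\xi_v$ gives the uniqueness theorem for aperiodic $k$-graphs
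\cite[Theorem 4.6]{kp}.

We write ${\bf N} = \{0,1,\ldots\}$, fix $k \ge 1$, and order ${\bf Z}^k$
coordinatewise. For $z \in {\bf T}^k$ and $n \in {\bf Z}^k$ put
$z^n = z_1^{n_1} \cdots z_k^{n_k}$. The torus carries its normalised Haar
measure, and homomorphisms of $C^*$--algebras preserve adjoints.

\section{Higher rank graphs and their representations}

\noindent
We begin with the objects introduced in \cite[\S 1]{kp}, and record the three
consequences of the defining relations that will be needed.

\begin{dfns}
A {\bf $k$-graph} is a countable category $\Lambda$ equipped with a functor
$d : \Lambda \to {\bf N}^k$ having the {\bf factorisation property}: whenever
$d(\lambda) = m+n$, there is exactly one way to write $\lambda = \mu\nu$ with
$d(\mu) = m$ and $d(\nu) = n$. Morphisms are called paths, and $r$, $s$ denote
range and source. Put $\Lambda^n = d^{-1}(n)$ and
$\Lambda^n(v) = \{ \lambda \in \Lambda^n : r(\lambda) = v \}$; the objects, or
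vertices, are identified with the elements of $\Lambda^0$. As in \cite{kp}, all
$k$-graphs are taken to be {\bf row finite with no sources}, meaning that each
$\Lambda^n(v)$ is finite and nonempty.
\end{dfns}

\begin{dfns} \label{relations}
A {\bf $*$--representation} of $\Lambda$ is a family of partial isometries
$\{ t_\lambda : \lambda \in \Lambda \}$ in a $C^*$--algebra such that
\begin{itemize}
\item[(i)] the $t_v$, $v \in \Lambda^0$, are pairwise orthogonal projections;
\item[(ii)] $t_\mu t_\lambda = t_{\mu\lambda}$ if $s(\mu) = r(\lambda)$;
\item[(iii)] $t_\lambda^* t_\lambda = t_{s(\lambda)}$ for every path $\lambda$;
\item[(iv)] $t_v = \sum_{\lambda \in \Lambda^n(v)} t_\lambda t_\lambda^*$ for
every vertex $v$ and every $n \in {\bf N}^k$.
\end{itemize}
The $C^*$--algebra $C^*(\Lambda)$ is generated by a universal
$*$--representation $\{ s_\lambda \}$, and we write $p_v = s_v$. Universality
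provides the {\bf gauge action} $\alpha$ of ${\bf T}^k$ on $C^*(\Lambda)$,
determined by $\alpha_z(s_\lambda) = z^{d(\lambda)} s_\lambda$.
\end{dfns}

\begin{rmks}
Let $\{ t_\lambda \}$ be a $*$--representation. Since
$t_\lambda = t_{r(\lambda)} t_\lambda t_{s(\lambda)}$, relation (i) gives
\begin{equation} \label{zero}
t_\mu t_\lambda = 0 \quad \text{if } s(\mu) \neq r(\lambda).
\end{equation}
Projections whose sum is a projection are orthogonal. So by (i) and (iv)
distinct paths of one degree have orthogonal range projections, and with (iii)
we get
\begin{equation} \label{orth}
t_\mu^* t_\nu = \delta_{\mu,\nu} \, t_{s(\mu)} \quad \text{if } d(\mu) = d(\nu).
\end{equation}
Suppose now that $C^*(\Lambda)$ acts nondegenerately on a Hilbert space $H$,
and put $H_v = p_v H$. Each generator, and the adjoint of each generator, has
range in some $H_v$, so $H = \bigoplus_v H_v$. By (iv), for each
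$n \in {\bf N}^k$ we therefore have
\begin{equation} \label{decomp}
H = \bigoplus_{\lambda \in \Lambda^n} s_\lambda H_{s(\lambda)},
\end{equation}
and $s_\lambda$ is isometric on $H_{s(\lambda)}$ by (iii).
\end{rmks}

\section{Infinite paths}

\noindent
The material of this section is standard (cf.~\cite[\S 2]{kp}). For the
gauge--invariant uniqueness theorem we need only Proposition \ref{nonzero}, and
that only for the easy implication.

\begin{dfns}
An {\bf infinite path} $x$ assigns to each pair $m \le n$ in ${\bf N}^k$ a path
$x(m,n) \in \Lambda^{n-m}$, in such a way that $x(\ell,m) x(m,n) = x(\ell,n)$
for $\ell \le m \le n$. The set of infinite paths is denoted $\Lambda^\infty$.
For $\ell \in {\bf N}^k$ and $\lambda \in \Lambda$ put
\[
(\sigma^\ell x)(m,n) = x(m+\ell,n+\ell), \qquad
Z(\lambda) = \{ x \in \Lambda^\infty : x(0,d(\lambda)) = \lambda \}.
\]
\end{dfns}

\begin{rmks} \label{paths}
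Let $\tau_1, \tau_2, \ldots$ be paths, each an initial segment of the next,
whose degrees are cofinal in ${\bf N}^k$. By the factorisation property exactly
one infinite path $x$ lies in every $Z(\tau_j)$: its segment $x(m,n)$ is the
corresponding segment of any $\tau_j$ with $d(\tau_j) \ge n$.

Put $p = (1,\ldots,1)$. As there are no sources, a vertex $v$ can be extended
indefinitely by paths of degree $p$, so $Z(v) \neq \emptyset$. For
$x \in Z(s(\lambda))$, the choice $\tau_j = \lambda \, x(0,jp)$ defines an
infinite path $\lambda x$. Comparing initial segments shows that
$(\mu\lambda)x = \mu(\lambda x)$, and that $x \mapsto \lambda x$ is a bijection
of $Z(s(\lambda))$ onto $Z(\lambda)$ with inverse $\sigma^{d(\lambda)}$.
\end{rmks}

\begin{prop} \label{nonzero}
For every $v \in \Lambda^0$ the projection $p_v \in C^*(\Lambda)$ is nonzero.
\end{prop}

\begin{proof}
On $\ell^2(\Lambda^\infty)$ let $S_\lambda$ send the basis vector $e_x$ to
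$e_{\lambda x}$ if $x \in Z(s(\lambda))$, and to $0$ otherwise. By \ref{paths}
this is a partial isometry from $\ell^2(Z(s(\lambda)))$ onto
$\ell^2(Z(\lambda))$, and relations (ii) and (iii) hold. Relations (i) and (iv)
hold because the $Z(v)$ are disjoint and each is partitioned by the
$Z(\lambda)$ with $\lambda \in \Lambda^n(v)$. Thus $p_v$ has the nonzero
homomorphic image $S_v$.
\end{proof}

\noindent
The next definition is used only in Corollary \ref{groupoid}.

\begin{dfn}
The {\bf path groupoid} of $\Lambda$ is
\[
{\mathcal G}_\Lambda = \{ (x,\ell-m,y) : x,y \in \Lambda^\infty,\
\ell, m \in {\bf N}^k,\ \sigma^\ell x = \sigma^m y \},
\]
with product $(x,m,y)(y,n,y') = (x,m+n,y')$. Its topology has as a basis the
sets
\[
Z(\lambda,\mu) = \{ (\lambda x, d(\lambda)-d(\mu), \mu x) : x \in Z(s(\lambda)) \},
\qquad s(\lambda) = s(\mu).
\]
This makes ${\mathcal G}_\Lambda$ a second countable, locally compact,
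Hausdorff, \'etale groupoid in which these sets are compact open bisections
\cite[Proposition 2.8]{kp}. Its full and reduced $C^*$--algebras are formed as
in \cite{r}.
\end{dfn}

\section{The gauge invariant uniqueness theorem}

\noindent
We first construct the isometries which compare two representations. No group
action is involved at this point.

\begin{lem} \label{isometries}
Let $C^*(\Lambda)$ act nondegenerately on $H$, let $\{ t_\lambda \}$ be a
$*$--representation of $\Lambda$ on a Hilbert space $K$, and suppose that a
unit vector $\xi_v \in t_v K$ is given for each $v \in \Lambda^0$. Then for
each $n \in {\bf N}^k$ the formula
\[
W_n(s_\lambda h) = t_\lambda \xi_{s(\lambda)} \otimes h
\qquad (\lambda \in \Lambda^n,\ h \in H_{s(\lambda)})
\]
defines an isometry $W_n : H \to K \otimes H$, and for all $\mu \in \Lambda$ we
have
\begin{equation} \label{shift}
(t_\mu \otimes 1) W_n = W_{n+d(\mu)} s_\mu , \qquad
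(t_\mu^* \otimes 1) W_{n+d(\mu)} = W_n s_\mu^* .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{orth}) the vectors $t_\lambda \xi_{s(\lambda)}$,
$\lambda \in \Lambda^n$, are orthonormal, so (\ref{decomp}) shows that $W_n$ is
a well-defined isometry. It also allows us to test the first identity on
vectors $s_\lambda h$ with $\lambda \in \Lambda^n$ and $h \in H_{s(\lambda)}$.
Both sides give $t_{\mu\lambda} \xi_{s(\lambda)} \otimes h$ if
$s(\mu) = r(\lambda)$, and by (\ref{zero}) both give $0$ otherwise.

Every path of degree $n + d(\mu)$ factorises as $\nu\lambda$ with
$d(\nu) = d(\mu)$ and $d(\lambda) = n$. So the second identity may be tested on
the vectors $s_\nu s_\lambda h$ with $h \in H_{s(\lambda)}$. By (\ref{orth})
both sides give $\delta_{\mu,\nu} \, t_\lambda \xi_{s(\lambda)} \otimes h$.
\end{proof}

\noindent
By a trigonometric polynomial with values in a Hilbert space we mean a finite
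sum $f(z) = \sum_{n \in {\bf Z}^k} z^n h_n$. Its frequencies are the $n$ with
$h_n \neq 0$, and Parseval's identity says that
$\| f \|_2^2 = \sum_n \| h_n \|^2$. The following is
\cite[Theorem 3.4]{kp}.

\begin{thm} \label{giut}
Let $\Lambda$ be a $k$-graph and $\pi : C^*(\Lambda) \to B$ a homomorphism into
a $C^*$--algebra. Assume that ${\bf T}^k$ acts on $B$ by automorphisms
$\beta_z$ with $\beta_z \circ \pi = \pi \circ \alpha_z$ for every $z$. Then
$\pi$ is injective precisely when none of the projections $\pi(p_v)$,
$v \in \Lambda^0$, is zero.
\end{thm}

\begin{proof}
The condition is necessary by \ref{nonzero}; suppose that it holds. Represent
$C^*(\Lambda)$ faithfully and nondegenerately on $H$, and $B$ faithfully on
$K$. Put $t_\lambda = \pi(s_\lambda)$, choose unit vectors $\xi_v \in t_v K$,
and form the isometries $W_n$ of \ref{isometries}. Let $a$ be a linear
combination of words in the $s_\mu$ and $s_\mu^*$. Such elements are dense, so
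it is enough to prove that $\| a \| \le \| \pi(a) \|$.

Let $w$ be one of the words in $a$. Let $m_+$ and $m_-$ be the total degrees of
its unstarred and starred letters, and put $m = m_+ - m_-$, so that
$\alpha_z(w) = z^m w$. Applying (\ref{shift}) one letter at a time gives
\begin{equation} \label{word}
(\pi(w) \otimes 1) W_n = W_{n+m} \, w \qquad \text{for } n \ge m_- ;
\end{equation}
the condition on $n$ keeps all the intermediate indices in ${\bf N}^k$. Fix
$q \in {\bf N}^k$ with $q \ge m_-$ for each of the finitely many words in $a$.

Let $M$ be the operator on $L^2({\bf T}^k, H)$ given by
$(Mf)(z) = \alpha_z(a) f(z)$. For a trigonometric polynomial
$f(z) = \sum z^n h_n$ with frequencies in ${\bf N}^k$, put
\[
(Wf)(z) = \sum z^n W_n h_n ;
\]
then $\| Wf \|_2 = \| f \|_2$ by Parseval's identity. If all the frequencies of
$f$ are at least $q$, then those of $Mf$ lie in ${\bf N}^k$ and
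\begin{equation} \label{key}
(WMf)(z) = \big( \pi(\alpha_z(a)) \otimes 1 \big) (Wf)(z) .
\end{equation}
Indeed, by linearity we may take $a = w$ and $f(z) = z^n h$, and then both
sides equal $z^{n+m} W_{n+m} w h$ by (\ref{word}). Since
$\| \pi(\alpha_z(a)) \| = \| \beta_z(\pi(a)) \| = \| \pi(a) \|$, it follows
that
\begin{equation} \label{estimate}
\| Mf \|_2 = \| WMf \|_2 \le \| \pi(a) \| \, \| Wf \|_2
= \| \pi(a) \| \, \| f \|_2 .
\end{equation}

Multiplying $f$ by a monomial $z^\ell$ changes neither $\| Mf \|_2$ nor
$\| f \|_2$. Hence $\| Mf \|_2 \le \| \pi(a) \| \, \| f \|_2$ for every
trigonometric polynomial $f$, and by density $\| M \| \le \| \pi(a) \|$. But
$M$ is multiplication by the norm continuous function $z \mapsto \alpha_z(a)$,
so $\| M \| = \max_z \| \alpha_z(a) \| = \| a \|$.
\end{proof}

\begin{rmk}
No continuity of $\beta$ was used, and $\beta$ entered only in the step from
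(\ref{key}) to (\ref{estimate}). Without it, the argument shows that every
homomorphism $\pi$ which kills no $p_v$ satisfies
\[
\| a \| = \sup_{z \in {\bf T}^k} \| \pi(\alpha_z(a)) \|
\qquad \text{for all } a \in C^*(\Lambda).
\]
\end{rmk}

\noindent
The groupoid model is deduced from the theorem as in
\cite[Corollary 3.5(i)]{kp}; we include the argument for completeness.

\begin{cor} \label{groupoid}
The assignment $s_\lambda \mapsto 1_{Z(\lambda,s(\lambda))}$ extends to an
isomorphism of $C^*(\Lambda)$ onto $C^*({\mathcal G}_\Lambda)$, and the
quotient map
$\rho : C^*({\mathcal G}_\Lambda) \to C^*_r({\mathcal G}_\Lambda)$ is
injective.
\end{cor}

\begin{proof}
For compact open bisections $U$, $V$ one has $1_U * 1_V = 1_{UV}$ and
$1_U^* = 1_{U^{-1}}$. So the set-theoretic facts used in \ref{nonzero} show
that the functions $1_{Z(\lambda,s(\lambda))}$ form a $*$--representation. The
resulting homomorphism $\pi : C^*(\Lambda) \to C^*({\mathcal G}_\Lambda)$ sends
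$s_\lambda s_\mu^*$ to $1_{Z(\lambda,\mu)}$.

Every element of $C_c({\mathcal G}_\Lambda)$ is a finite sum of functions
supported in sets $Z(\lambda,\mu)$, and the $C^*$--norm of such a function is
at most its supremum norm. As $n$ increases, the partitions
$\{ Z(\lambda\nu,\mu\nu) : \nu \in \Lambda^n(s(\lambda)) \}$ of
$Z(\lambda,\mu)$ become finer, and together they separate points. By the
Stone--Weierstrass theorem the functions $1_{Z(\lambda\nu,\mu\nu)}$ span a
dense subspace of $C(Z(\lambda,\mu))$. Hence $\pi$ is onto.

Realise $C^*_r({\mathcal G}_\Lambda)$ by left convolution on
$\ell^2({\mathcal G}_\Lambda)$. Conjugation by the diagonal unitaries
$(x,n,y) \mapsto z^n$ defines an action $\beta$ on it for which
$\rho \circ \pi$ is equivariant. Each $Z(v,v)$ is nonempty, so
$\rho \circ \pi$ is injective by \ref{giut}. Since $\pi$ is onto, both $\pi$
and $\rho$ are injective.
\end{proof}

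\section{Aperiodicity}

\noindent
The action $\beta$ allowed us to integrate (\ref{key}) over the torus. When
$\Lambda$ is aperiodic we can instead make the ranges of the $W_n$ orthogonal
and evaluate (\ref{key}) at a single point. The use of a finite path to
separate finitely many shifts is the customary one (cf.~\cite{rsy1,hrsw}).

\begin{dfn}
An infinite path $x$ is {\bf aperiodic} if the paths $\sigma^n x$,
$n \in {\bf N}^k$, are all distinct. We say that $\Lambda$ satisfies the
{\bf aperiodicity condition} if each $Z(v)$ contains an aperiodic path
(cf.~\cite[4.1--4.3]{kp}).
\end{dfn}

\begin{lem} \label{separate}
Assume that $\Lambda$ satisfies the aperiodicity condition, and let
$\{ t_\lambda \}$ be a $*$--representation on $K$ with every $t_v \neq 0$.
Given a finite set $F \subset {\bf N}^k$, the vectors $\xi_v$ in
\ref{isometries} can be chosen so that the $W_n$, $n \in F$, have pairwise
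orthogonal ranges.
\end{lem}

\begin{proof}
Fix $v$ and an aperiodic $x \in Z(v)$. Choose $\ell \in {\bf N}^k$ so large
that the paths $x(n,n+\ell)$, $n \in F$, are distinct, and then
$N \in {\bf N}^k$ with $N \ge n + \ell$ for all $n \in F$. By
\ref{relations}(iii) the partial isometry $t_{x(0,N)}$ is nonzero; let $\xi_v$
be a unit vector in its range.

Let $m \neq n$ belong to $F$, and take $\lambda \in \Lambda^m$,
$\mu \in \Lambda^n$, $h \in H_{s(\lambda)}$ and $h' \in H_{s(\mu)}$. We must
show that $t_\lambda \xi_{s(\lambda)} \otimes h$ is orthogonal to
$t_\mu \xi_{s(\mu)} \otimes h'$. If $s(\lambda) \neq s(\mu)$ then
$h \perp h'$. Otherwise let $v$ be the common source, with $x$ and $\ell$ as
above. Then $t_\lambda \xi_v$ and $t_\mu \xi_v$ lie in the ranges of
$t_{\lambda x(0,n+\ell)}$ and $t_{\mu x(0,m+\ell)}$ respectively. The two
indexing paths have degree $m+n+\ell$, and they differ because their final
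segments $x(n,n+\ell)$ and $x(m,m+\ell)$ do. Now apply (\ref{orth}).
\end{proof}

\begin{thm}
If $\Lambda$ satisfies the aperiodicity condition, then a homomorphism
$\pi : C^*(\Lambda) \to B$ is injective precisely when none of the $\pi(p_v)$
is zero.
\end{thm}

\begin{proof}
Necessity is again \ref{nonzero}. For the converse, keep the notation of the
proof of \ref{giut}. Note that $q$ and $M$ do not depend on the $\xi_v$, and
that (\ref{key}) was obtained without $\beta$. Let $f$ be a trigonometric
polynomial whose frequencies are all at least $q$, and apply \ref{separate} to
the set $F$ of frequencies of $f$ and of $Mf$. For any $g$ with frequencies in
$F$, orthogonality gives $\| (Wg)(1) \| = \| g \|_2$. Evaluating (\ref{key}) at
$z = 1$ we find
\[
\| Mf \|_2 = \| (\pi(a) \otimes 1)(Wf)(1) \| \le \| \pi(a) \| \, \| f \|_2 .
\]
The last paragraph of the proof of \ref{giut} now gives
$\| a \| \le \| \pi(a) \|$.
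\end{proof}

\end{document}
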